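# On the holonomy of hyper-Kähler symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hyper-Kähler symmetric spaces of indefinite signature. Their transvection groups are nilpotent. The known examples have nilindex 1, 3 or 5, and Kath and Olbrich [8] state that no other value occurs. We prove that the possible values are exactly the odd positive integers, and that a Lie algebra embeds in the holonomy algebra of such a space if and only if it is nilpotent. The spaces are built from quartic Hamiltonians whose orbits are straight lines. For these Hamiltonians we also find where the bound 5 first fails: at nine degrees of freedom.

## 1. Introduction and main results

A Riemannian hyper-Kähler symmetric space is Ricci-flat and therefore flat. With indefinite metrics there are many non-flat examples, and determining their structure is a long-standing problem.

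Let $M$ be a simply connected pseudo-Riemannian symmetric space. The Lie algebra of its transvection group splits as $\mathfrak g=\mathfrak h\oplus\mathfrak m$. Here $\mathfrak m$ is the tangent space at a base point, and $\mathfrak h=[\mathfrak m,\mathfrak m]$ is the holonomy algebra. It acts faithfully on $\mathfrak m$ and preserves the metric. Conversely, all such data come from a symmetric space [3].

The space $M$ is *hyper-Kähler* if the quaternions act on $\mathfrak m$, commuting with $\mathfrak h$, with the imaginary quaternions skew-symmetric. If split quaternions are used instead, $M$ is called *hypersymplectic*. The *nilindex* of $M$ is the largest $\nu$ with $\mathfrak g^\nu\ne0$, where $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{j+1}=[\mathfrak g,\mathfrak g^j]$.

Alekseevsky and Cortés [5] reduced the classification of hyper-Kähler symmetric spaces to an equation for a quartic form. The solutions on their list have abelian holonomy. Kath and Olbrich [7] showed that this list is incomplete, by constructing spaces with non-abelian holonomy and nilindex 5. This raises the question of how far from abelian the holonomy can be.

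Corollary 4.13 of the survey [8] gives an answer: it allows a non-flat space only the nilindices 3 and 5. That answer turns out to be incorrect. Our first two theorems settle the question, and both hold for hypersymplectic spaces as well.

**Theorem 1.1.** *A positive integer is the nilindex of a hyper-Kähler symmetric space if and only if it is odd. The value $2r+1$ is attained in dimension $24\cdot4^r$.*

**Theorem 1.2.** *Let $\mathfrak n$ be a Lie algebra of endomorphisms of a finite-dimensional real vector space $V$. The following are equivalent.*

*(a) Every element of $\mathfrak n$ is nilpotent.*

*(b) For some hyper-Kähler symmetric space there are an injective homomorphism $\mathfrak n\to\mathfrak h$ and an injective linear map $V\to\mathfrak m$ that intertwine the two actions.*

*In particular, a finite-dimensional real Lie algebra embeds in the holonomy algebra of a hyper-Kähler symmetric space if and only if it is nilpotent.*

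So there is no bound on the nilpotency class of the holonomy, or on its derived length.

The examples come from mechanics. Let $H$ be a Hamiltonian on a real or complex symplectic vector space of dimension $2n$, with vector field $X$. By a *quartic* we always mean a homogeneous polynomial of degree 4.

**Definition 1.3.** *Following Koch and Lomelí [10], we call $H$ affine-integrable if its time-$t$ map is $x\mapsto x+tX(x)$, or equivalently, if $(DX)X=0$. The depth of $H$ is the largest $k$ such that $DX(x_1)\cdots DX(x_k)\neq0$ for some points $x_1,\dots,x_k$.*

The idea that we take from [10] is that straight-line motion forces $H$ to Poisson-commute with its second derivatives, and that such Hamiltonians can be sorted by their depth. For a quartic, this commutation is precisely the equation of Alekseevsky and Cortés. One obtains the following dictionary.

**Theorem 1.4.** *An affine-integrable quartic $H$ has finite depth $r$, and it determines a Lie algebra $\mathfrak g(H)$ of nilindex $2r+1$. If $H$ is real, then $\mathfrak g(H)$ and $\mathfrak g(H)\otimes\mathbb C$ are the transvection algebras of a hypersymplectic symmetric space of dimension $4n$ and of a hyper-Kähler symmetric space of dimension $8n$, respectively. Conversely, the complexified transvection algebra of any hyper-Kähler or hypersymplectic symmetric space of dimension $4n$ is $\mathfrak g(H)$, for an affine-integrable quartic $H$ on $\mathbb C^{2n}$.*

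The benefit is that one can now find solutions by writing down equations of motion and checking that all accelerations vanish. The bound $\nu\le5$ translates into depth $\le2$. Here is a small example that violates it. Let $z\in\mathbb R^3$ and a symmetric $3\times3$ matrix $Y$ be the positions. Denote the conjugate momenta by $\zeta$ and $P$, and the adjugate of $Y$ by $\operatorname{adj}Y$.

**Theorem 1.5.** *The Hamiltonian*
$$H=z_1\,z^\top Pz+z^\top(\operatorname{adj}Y)\,z\tag{1.1}$$
*on $\mathbb R^{18}$ is affine-integrable and has depth 3. Moreover, $DX(x)$ has rank 9 at some point $x$.*

No smaller example exists:

**Theorem 1.6.** *An affine-integrable quartic with $n\le8$ degrees of freedom, real or complex, has depth at most 2.*

Thus the bound $\nu\le5$ is valid up to dimension 32. It fails for a hypersymplectic space of dimension 36, and for a hyper-Kähler space of dimension 72.

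**Remark 1.** The same bound appears, in Hamiltonian form, in [10]. Theorems 1.8 and 1.9 there imply that an affine-integrable quartic has depth at most 2 if $DX$ attains the rank $n$. The Hamiltonian (1.1) is a counterexample to their Theorem 1.9. The gap is in [10, (5.5)], where an identity for functions $F$ that commute with $H$ is applied to $\partial_uF$, which need not commute with $H$. The facts from [10] that we use are unaffected, and we prove them in Lemma 2.1.

We do not classify hyper-Kähler symmetric spaces. We also leave open the smallest hyper-Kähler dimension with $\nu>5$, and whether $\nu$ can grow faster than the logarithm of the dimension.

Theorem 1.4 is proved in Section 2, and Theorems 1.1 and 1.2 in Section 3. Sections 4 and 5 contain the proofs of Theorems 1.5 and 1.6.

## 2. Basic properties

Let $(E,\omega)$ be a symplectic vector space over $\mathbb F=\mathbb R$ or $\mathbb C$, and let $H$ be a quartic on $E$. Denote by $\langle u,v,w\rangle$ the symmetric trilinear product with $\langle x,x,x\rangle=X(x)$, and set
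$$L(u,v)w=\langle u,v,w\rangle,\qquad\text{so that}\qquad DX(x)=3L(x,x).\tag{2.1}$$
The form $\omega(\langle u,v,w\rangle,z)$ is a multiple of the polarization of $H$. Hence it is totally symmetric, and $L(u,v)\in\mathfrak{sp}(E)$. Conversely, every product with this symmetry comes from a quartic.

**Lemma 2.1.** *$H$ is affine-integrable if and only if every $L(u,v)$ is a derivation of the triple product. In this case $L(x,x)^2=0$ for all $x$.*

**Proof.** The first half is the argument of [10, Section 2]. The condition $(DX)X=0$ means that $\{\partial_uH,H\}=0$ for all $u$. Differentiation gives
$$\{\partial_u\partial_vH,H\}+\{\partial_uH,\partial_vH\}=0 .$$
One summand is symmetric in $u,v$ and the other is skew, so both are zero. The vanishing of the second means that $(DX)^2=0$. The vanishing of the first says that the linear vector field $L(u,v)$ commutes with $X$, that is,
$$L(u,v)X(x)=3\langle x,x,L(u,v)x\rangle.\tag{2.2}$$
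This is the derivation property, up to polarization.

Conversely, (2.2) with $u=v=x$ reads $L(x,x)X(x)=3L(x,x)X(x)$. Hence $(DX)X=0$. **QED**

Assume from now on that $H$ is affine-integrable. Let $\mathfrak h$ be the span of the maps $L(u,v)$, which is also the span of the maps $DX(x)$. By Lemma 2.1,
$$[D,L(u,v)]=L(Du,v)+L(u,Dv),\qquad D\in\mathfrak h.\tag{2.3}$$
So $\mathfrak h$ is a Lie algebra. Let $\varepsilon$ be the area form on $\mathbb F^2$ and put $\mathfrak m=\mathbb F^2\otimes E$. As in [5], we extend the bracket to $\mathfrak g(H)=\mathfrak h\oplus\mathfrak m$ by
$$[D,a\otimes u]=a\otimes Du,\qquad[a\otimes u,b\otimes v]=\varepsilon(a,b)L(u,v).\tag{2.4}$$
For one element of $\mathfrak h$ and two of $\mathfrak m$, the Jacobi identity is (2.3). For three elements of $\mathfrak m$, it follows from the symmetry of the triple product and from $\varepsilon(a,b)c+\varepsilon(b,c)a+\varepsilon(c,a)b=0$. The remaining cases are immediate.

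For odd $j$, define subspaces of $E$ by $E^1=E$ and $E^{j+2}=\mathfrak hE^j$.

**Lemma 2.2.** *The algebra $\mathfrak g=\mathfrak g(H)$ is nilpotent. Its nilindex is $2r+1$, where $r$ is the depth of $H$. Furthermore, $\langle E^i,E^j,E^l\rangle\subset E^{i+j+l}$.*

**Proof.** Nilpotency is known [7], but we include the argument. We may assume that $\mathbb F=\mathbb C$. The algebra $\mathfrak{sl}_2$ acts on $\mathfrak g$ by derivations, through the factor $\mathbb C^2$. All irreducible constituents of this action have dimension 1 or 2.

On the semisimple quotient of $\mathfrak g$ the action is by inner derivations. If it were nontrivial, that quotient would contain the adjoint representation of $\mathfrak{sl}_2$, which has dimension 3. So it is trivial, and $\mathfrak m$ lies in the radical. Every derivation maps the radical into the nilradical [2, Chapter III]. Hence $\mathfrak m=\mathfrak{sl}_2\cdot\mathfrak m$ lies in the nilradical. As $\mathfrak m$ generates $\mathfrak g$, the algebra $\mathfrak g$ is nilpotent.

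The ideal $\mathfrak g^j$ is spanned by the iterated brackets of $j$ or more elements of $\mathfrak m$. From
$$[c\otimes v,[a\otimes u,b\otimes w]]=-\varepsilon(a,b)\,c\otimes L(u,v)w$$
we get $\mathfrak g^j\cap\mathfrak m=\mathbb F^2\otimes E^j$ for odd $j$. Together with $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$, this proves the last assertion. The nilindex cannot be even, since the last nonzero term $\mathfrak g^\nu$ would then lie in $\mathfrak h$ and annihilate $\mathfrak m$. Finally, $E^{2k+1}\neq0$ if and only if $k\le r$. **QED**

**Proof of Theorem 1.4.** The first assertion is contained in Lemma 2.2.

The form $\varepsilon\otimes\omega$ on $\mathfrak m$ is symmetric, nondegenerate and $\mathfrak h$-invariant. The $2\times2$ matrices act on $\mathfrak m$ and commute with $\mathfrak h$, and the traceless ones are skew-symmetric. For $\mathbb F=\mathbb R$ these matrices are the split quaternions, so we obtain a hypersymplectic space. Now complexify, regard the result as a real Lie algebra, and use the real part of $\varepsilon\otimes\omega$ as the metric. The quaternions are contained in the complex $2\times2$ matrices, so we obtain a hyper-Kähler space.

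The converse is the reduction of [5]. After complexification we have $\mathfrak m=\mathbb C^2\otimes E$, with metric $\varepsilon\otimes\omega$, and $\mathfrak h\subset\mathfrak{sp}(E)$. By the pair symmetry of the curvature tensor, the bracket has the form (2.4), with $L$ symmetric. The Jacobi identity gives $L(v,w)u=L(u,w)v$, so $L$ comes from a quartic $H$. It also gives (2.3). By Lemma 2.1, $H$ is affine-integrable. **QED**

**Remark 2.** After complexification, every holonomy algebra is spanned by maps $D$ with $D^2=0$, hence by elements with $(\operatorname{ad}D)^3=0$. This excludes, for example, the algebra with basis $x,y_1,\dots,y_4$ and nonzero brackets $[x,y_i]=y_{i+1}$ for $i\le3$. So the embedding in Theorem 1.2 cannot be required to be an isomorphism.

## 3. Hamiltonians from Lie algebras

We first lift a straight-line flow from a vector space $A$ to the phase space $A\oplus A^*$.

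**Lemma 3.1.** *Let $N:A\to A$ be a homogeneous cubic map with $(DN)^2=0$. Then $H(q,p)=p(N(q))$ is affine-integrable.*

**Proof.** Euler's identity gives $(DN)N=\frac13(DN)^2q=0$. Differentiating this, we find $D^2N(N,\cdot)=-(DN)^2=0$. The equations of motion are $\dot q=N$ and $\dot p=-p\circ DN$. Thus
$$\ddot q=(DN)N=0,\qquad\ddot p=p\circ(DN)^2-p\circ D^2N(N,\cdot)=0 .$$
**QED**

Let $\mathfrak k$ be any finite-dimensional real Lie algebra. Fix $r\ge0$ and put $s=2r+1$. Denote by $\Lambda$ the exterior algebra on $\theta_1,\dots,\theta_s$, by $\Lambda^-$ its odd part, and by $\Lambda^+$ the span of its monomials of positive even degree. On $\mathfrak k\otimes\Lambda$ define
$$[a\otimes\alpha,b\otimes\beta]=[a,b]\otimes\alpha\beta,\qquad\tau(a\otimes\alpha)=a\otimes\tau\alpha .$$
If $\xi,\eta\in\mathfrak k\otimes\Lambda^-$ and $\tau\in\Lambda^-$, then for every $\chi\in\mathfrak k\otimes\Lambda$,
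$$[\xi,\eta]=[\eta,\xi],\qquad[\xi,[\xi,\xi]]=0,\qquad[\xi,\tau\chi]=-\tau[\xi,\chi],\qquad\tau^2=0.\tag{3.1}$$
The second equation is the Jacobi identity of $\mathfrak k$. Now set
$$A=\Lambda^-\oplus(\mathfrak k\otimes\Lambda^-),\qquad N(\tau,\xi)=\bigl(0,\tau[\xi,\xi]\bigr).\tag{3.2}$$

**Remark 3.** Up to signs, Lemma 2.1 is the defining identity of Filippov's ternary Lie algebras [4]. The map (3.2) combines two known devices. One is the ternary bracket built from a Lie bracket and a trace, as in [6]. The other is the Grassmann envelope, which turns skew products into symmetric ones.

For $a\in\mathfrak k$ and $\gamma\in\Lambda^+$, let $\rho(a\otimes\gamma)$ be the following endomorphism of $A\oplus A^*$. It is zero on the summand $\Lambda^-$, it is $\operatorname{ad}a\otimes\gamma$ on $\mathfrak k\otimes\Lambda^-$, and on $A^*$ it is the negative transpose of its action on $A$. Since $\Lambda^+$ is central in $\Lambda$, the map $\rho$ is a representation of the Lie algebra $\mathfrak k\otimes\Lambda^+$.

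**Lemma 3.2.** *The quartic $H(q,p)=p(N(q))$ defined by (3.2) is affine-integrable and has depth at most $r$. Its algebra $\mathfrak h$ contains $\rho(\mathfrak k\otimes\Lambda^+)$.*

**Proof.** We have $DN(\tau,\xi)(\sigma,\eta)=(0,\sigma[\xi,\xi]+2\tau[\xi,\eta])$. By (3.1), the only possibly nonzero component of $DN(\tau,\xi)^2(\sigma,\eta)$ is
$$2\tau\bigl[\xi,\,\sigma[\xi,\xi]+2\tau[\xi,\eta]\bigr]=-2\tau\sigma[\xi,[\xi,\xi]]-4\tau^2[\xi,[\xi,\eta]]=0 .$$
So Lemma 3.1 applies.

Grade $A$ by the degree in $\Lambda$, and give the dual of $A_j$ the degree $s+1-j$. Then all degrees in $E=A\oplus A^*$ lie between 1 and $s$. Both $\omega$ and the polarization of $H$ vanish unless the degrees of their arguments add up to $s+1$. Hence the triple product adds degrees, and each $L(u,v)$ raises the degree by at least 2. The depth is therefore at most $r$.

For $q\in A$, the map $DX(q,0)$ is block diagonal, with blocks $DN(q)$ and $-DN(q)^\top$. Polarizing in $q$ gives
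$$3L\bigl((\alpha,0),(0,a\otimes\beta)\bigr)=\rho(a\otimes\alpha\beta),\qquad\alpha,\beta\in\Lambda^-.$$
The products $\alpha\beta$ span $\Lambda^+$. **QED**

**Proof of Theorem 1.1.** The nilindex is odd by Theorem 1.4. For the converse, let $\mathfrak k$ have the basis $a,b$, with $[a,b]=b$. Then
$$\rho(a\otimes\theta_1\theta_2)\cdots\rho(a\otimes\theta_{2r-1}\theta_{2r})\,(b\otimes\theta_s)=b\otimes\theta_1\cdots\theta_s\neq0 .$$
So the Hamiltonian of Lemma 3.2 has depth exactly $r$. It has $n=\dim A=3\cdot4^r$ degrees of freedom. Now apply Theorem 1.4. **QED**

**Proof of Theorem 1.2.** Since $\mathfrak g$ is nilpotent, (b) implies (a).

Assume (a). By Engel's theorem, $V$ has a basis $v_0,\dots,v_r$ such that $\mathfrak n$ lies in $\mathfrak u=\mathfrak u_1\oplus\dots\oplus\mathfrak u_r$. Here $\mathfrak u_j$ consists of the maps that send each $v_i$ to a multiple of $v_{i+j}$, with $v_l=0$ for $l>r$. Apply Lemma 3.2 to $\mathfrak k=\mathfrak u\ltimes V$, where $V$ is abelian. The element
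$$\kappa=\theta_1\theta_2+\theta_3\theta_4+\dots+\theta_{2r-1}\theta_{2r}$$
satisfies $\kappa^r\theta_s\ne0$. Define linear maps $\iota:\mathfrak u\to\mathfrak h$ and $\iota:V\to A$ by
$$\iota(a)=\rho(a\otimes\kappa^j)\quad(a\in\mathfrak u_j),\qquad\iota(v_i)=v_i\otimes\kappa^i\theta_s .$$

The first map is a homomorphism, because $[\mathfrak u_i,\mathfrak u_j]\subset\mathfrak u_{i+j}$. The second is injective. We have $\iota(a)\iota(v)=\iota(av)$, so the first map is injective too. In both symmetric spaces of Theorem 1.4, the holonomy algebra contains $\mathfrak h$, and the tangent space contains a copy of the $\mathfrak h$-module $E$. This proves (b).

The last assertion follows from Birkhoff's theorem [1], by which every finite-dimensional nilpotent real Lie algebra has a faithful representation by nilpotent matrices. **QED**

## 4. The example from Theorem 1.5

Let $C(z)=z_1zz^\top$. Let $B_z$ be the symmetric bilinear form on symmetric matrices with $B_z(Y,Y)=z^\top(\operatorname{adj}Y)z$. Then (1.1) reads
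$$H=\operatorname{tr}\bigl(PC(z)\bigr)+B_z(Y,Y).$$
Since $\operatorname{adj}(vv^\top+ww^\top)=(v\times w)(v\times w)^\top$, we have
$$B_z(vv^\top,ww^\top)=\tfrac12\det(z,v,w)^2.\tag{4.1}$$
The right hand side vanishes to second order at $v=z$. Consequently, for every $v$,
$$B_z(zv^\top+vz^\top,\cdot)=0,\qquad(\partial_vB)_z(zz^\top,\cdot)=0,\tag{4.2}$$
where $\partial_vB$ is the derivative of $B_z$ with respect to $z$. In particular, both $C(z)$ and $DC(z)v$ lie in the kernel of $B_z$.

We regard $P$ and $\zeta$ as linear functionals. The equations of motion are $\dot z=0$ and
$$\dot Y=C(z),\qquad\dot P=-2B_z(Y,\cdot),\qquad\dot\zeta(v)=-P\bigl(DC(z)v\bigr)-(\partial_vB)_z(Y,Y).\tag{4.3}$$
So $\ddot Y=0$, and by (4.2),
$$\ddot P=-2B_z(C(z),\cdot)=0,\qquad\ddot\zeta(v)=2B_z\bigl(Y,DC(z)v\bigr)-2(\partial_vB)_z\bigl(C(z),Y\bigr)=0 .$$
Thus $H$ is affine-integrable.

Denote by $x_z$ the point with position $z$ and $Y=P=\zeta=0$. By (4.3), the map $DX(x_z)$ consists of three blocks,
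$$\delta z\mapsto\delta Y=DC(z)\delta z,\qquad\delta Y\mapsto\delta P=-2B_z(\delta Y,\cdot),\qquad\delta P\mapsto\delta\zeta=-\delta P\circ DC(z).$$
If $z_1\neq0$, then $DC(z)$ is injective. The form $B_z$ has rank 3, being a nonzero multiple of the determinant on the symmetric square of $\mathbb R^3/\mathbb Rz$. So $DX(x_z)$ has rank 9.

Now apply $DX(x_w)DX(x_u)DX(x_v)$ to $\delta z=v$. The result is a covector $\delta\zeta$, whose value at $w$ is
$$2B_u\bigl(3C(v),3C(w)\bigr)=9\,v_1w_1\det(u,v,w)^2 .$$
Hence the depth is at least 3. If $z,Y,P,\zeta$ are given the degrees $1,3,5,7$, then (4.3) shows that the triple product adds degrees. So the depth is exactly 3, and Theorem 1.5 is proved.

## 5. Proof of Theorem 1.6

We may work over $\mathbb C$. Suppose that $H$ has depth $r\ge3$, and put $\nu=2r+1$. We have to show that $\dim E\ge18$.

**Reduction to the graded case.** Since $\mathfrak h\subset\mathfrak{sp}(E)$, we have $\omega(E^i,E^j)=0$ whenever $i+j>\nu+1$. So $\bigoplus E^j/E^{j+2}$ inherits a skew form that pairs the degrees $j$ and $\nu+1-j$. By Lemma 2.2 it also inherits a triple product, and the symmetry and derivation properties persist. By the symmetry, the radical of the form is an ideal. It does not meet $E^\nu$.

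Dividing by the radical, we get an affine-integrable quartic of the same depth, on a space of no larger dimension. So we may assume that
$$E=E_1\oplus E_3\oplus\dots\oplus E_\nu,\qquad E_{j+2}=\langle E_1,E_1,E_j\rangle\ne0\quad(j<\nu),$$
where $E_j$ is dual to $E_{\nu+1-j}$. Write $d_j=\dim E_j$.

**A form of degree eight.** Consider the polynomial
$$Q(u,v,w)=\omega\bigl(\langle u,u,X(v)\rangle,X(w)\bigr).\tag{5.1}$$
It has degrees $(2,3,3)$ and is symmetric in $v,w$. By (2.2) and Lemma 2.1,
$$\langle u,v,X(v)\rangle=3L(v,v)^2u=0 .$$
So $Q$ is invariant under $u\mapsto u+tv$, and by symmetry under $u\mapsto u+tw$.

In what follows, $S_\lambda$ denotes the Schur functor of a partition $\lambda$. The classical facts on these modules that we use can be found in [9].

**Lemma 5.1.** *Let $V$ be a complex vector space. A polynomial on $V^3$ with the degrees, symmetry and invariance just described lies in a $GL(V)$-module isomorphic to $S_{(4,2,2)}V^*$.*

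**Proof.** By Cauchy's formula, the polynomials on $V^3$ form the module $\bigoplus_\lambda S_\lambda V^*\otimes S_\lambda\mathbb C^3$. The vectors in $S_\lambda\mathbb C^3$ that are fixed by both substitutions have degree $\lambda_3$ in $u$. They form the irreducible module of highest weight $(\lambda_1,\lambda_2)$ for the group $GL_2$ acting on $v,w$. So $\lambda$ is $(4,2,2)$ or $(3,3,2)$. In both cases there is a single line of degrees $(3,3)$ in $v,w$. It is symmetric in the first case and skew in the second. **QED**

A counterpart of this lemma for free Filippov algebras is known [11].

If $F(u,v,w)$ is a polynomial on $W^3$ that is cubic in $v$, let $\operatorname{rk}F$ be the dimension of the span of the cubics $F(u,\cdot,w)$. This number is $GL(W)$-invariant, and it cannot increase in a limit. By Borel's fixed point theorem, the orbit closure of the line through $F\neq0$ contains a highest weight line. Thus
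$$\operatorname{rk}F\ge\operatorname{rk}F_0\tag{5.2}$$
for some highest weight vector $F_0$ in the module generated by $F$.

When $\dim W=3$, every highest weight vector is a polynomial in the first coordinates $u_1,v_1,w_1$, the three minors $[uv]=u_1v_2-u_2v_1$, $[uw]$, $[vw]$, and $\Delta=\det(u,v,w)$.

The space $E_7$ is spanned by the vectors $\langle w,w,\langle u,u,X(v)\rangle\rangle$ with $u,v,w\in E_1$. So there is a vector $p\in E_{\nu-6}$ such that
$$R(u,v,w)=\omega\bigl(\langle u,u,X(v)\rangle,\langle w,w,p\rangle\bigr)=\tfrac13\,\tfrac{d}{dt}Q(u,v,w+tp)\big|_{t=0}\tag{5.3}$$
does not vanish identically on $E_1^3$. Both $Q$ and $R$ depend on $v\in E_1$ only through $X(v)\in E_3$, and they do so linearly. Their ranks on any subspace of $E_1$ are therefore at most $d_3$.

**The case $\nu=7$.** Here $p\in E_1$, so $Q$ is nonzero on $E_1^3$. Let $W\subset E_1$ be the span of a triple at which $Q\neq0$. By Lemma 5.1 we have $\dim W=3$, and the vector $F_0$ in (5.2) is a multiple of $\Delta^2v_1w_1$.

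As a function of $v$, the determinant $\Delta$ can be any linear form. The squares of linear forms span the quadrics, so $\operatorname{rk}F_0=6$. Hence $d_1\ge3$ and $d_3\ge6$, which gives $\dim E=2(d_1+d_3)\ge18$.

**The case $\nu\ge9$.** Let $W\subset E_1$ be the span of a triple at which $R\ne0$, and apply Lemma 5.1 to $V=W\oplus\mathbb Cp$. By the branching rule, the part of $S_{(4,2,2)}V^*$ that has degree one in $p$ is
$$S_{(3,2,2)}W^*\oplus S_{(4,2,1)}W^* .$$
So $\dim W=3$, and the vector $F_0$ associated with $R$ has one of these two highest weights. Like $R$, it has degrees $(2,3,2)$ and is invariant under $u\mapsto u+tv$.

For the weight $(3,2,2)$, the vector $F_0$ is a multiple of $\Delta^2v_1$, which has rank 6.

For the weight $(4,2,1)$, the relation $u_1[vw]-v_1[uw]+w_1[uv]=0$ shows that $F_0$ is a combination of $\Delta[uv]v_1w_1$ and $\Delta[vw]u_1v_1$. The invariance excludes the second term. As a function of $v$, the product $\Delta[uv]$ is, up to a factor, a generic linear form times a generic linear form in $v_1,v_2$. These products span the quadrics without the term $v_3^2$. So $\operatorname{rk}F_0=5$.

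In either case $d_1\ge3$ and $d_3\ge5$. The degrees between $5$ and $\nu-4$ form a nonzero symplectic subspace, whose dimension is at least 2. Therefore
$$\dim E\ge2d_1+2d_3+2\ge18 .$$
This completes the proof of Theorem 1.6. **QED**
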